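# Boundary effects in small magnetic systems at all temperatures below the Curie point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the intrinsic magnetisation $M$ of a three-dimensional isotropic classical ferromagnet of linear size $N$ with free boundaries, without expanding in temperature. For spins with $D\to\infty$ components in a cube we obtain the leading size correction and the magnetisation profile exactly, at every temperature below the Curie point and uniformly in the field. For $D=2$ we prove that, throughout the ordered phase and for every convex shape, $M$ lies below its bulk value by at least a term of order $\ln N/N$. The amplitude in this bound is the one predicted by spin-wave theory, with the true spin stiffness in place of the exchange constant. In both models boundary effects therefore dominate finite-size effects, and the profile is long ranged.

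## 1 Introduction

A considerable fraction of the spins of a magnetic nanoparticle lie near its surface, where they have fewer neighbours and are more easily disordered. If the broken symmetry is discrete, this disorder is confined to a thin layer and gives corrections of order $1/N$ [1]. In an isotropic magnet, spin waves carry it into the interior. The smallness of the particle acts in the opposite direction, since it removes the longest spin waves.

Kachkachi and Garanin [2] studied this competition for the $D$-component vector model in the limit $D\to\infty$ [3,4]. To first order in the temperature, they found that free boundaries lower $M$ by a term of order $\ln N/N$, whereas the finite size raises it by a term of order $1/N$. At higher temperatures they solved the model numerically for small cubes. They later treated the Heisenberg model by spin-wave theory and simulations [5]. The underlying $1/z$ tail of the profile at depth $z$ is known from spin-wave and field-theoretical calculations [6,7], and from the continuum solution of the semi-infinite $D=\infty$ model [8]. Rigorous results on the limit $D\to\infty$ are available for periodic boundaries [9]. To our knowledge, it has not been proved for any $D\ge2$, at any fixed temperature, that the boundary effect prevails.

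Here we prove this in the whole ordered phase for $D=\infty$ and for $D=2$. For $D=\infty$ and a cube of $N^3$ sites, at reduced temperature $\theta$ and reduced field $h$, we obtain

$$M^2=m_b^2(\theta,h)-\frac{9\theta}{2\pi N}\,\ln\min\big(N,h^{-1/2}\big)+O(1/N). \tag{1.1}$$

Here $m_b$ is the bulk magnetisation. The error is uniform in $0\le h\le1$ and $0<\theta\le\theta_0$, for any $\theta_0$ below the Curie point $\theta_c$. The expansion of Ref. [2] is the term linear in $\theta$ at $h=0$.

For $D=2$ (the XY model) no closed equations exist. Let the particle consist of the lattice sites in $N\Omega$, where $\Omega$ is a bounded convex body with volume $|\Omega|$ and surface area $|\partial\Omega|$. In zero field, at every temperature $T$ at which $m_b>0$, we prove

$$\liminf_{N\to\infty}\frac{N}{\ln N}\Big(1-\frac{M}{m_b}\Big)\ \ge\ \frac{T}{16\pi\rho_s}\,\frac{|\partial\Omega|}{|\Omega|}. \tag{1.2}$$

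The bulk spin stiffness $\rho_s$, defined in Eq. (4.4), does not exceed the exchange constant $J$. We also prove the corresponding bound on the profile. Equation (1.2) rests on an inequality that bounds the effect of cutting bonds by correlation functions of the uncut lattice.

In Sec. 2 we define the models and rewrite the $D=\infty$ equations as a resistor network. Section 3 derives Eq. (1.1). Section 4 establishes the properties of the bulk XY magnet that are used in Sec. 5 to prove Eq. (1.2).

## 2 Hamiltonian and basic equations

We consider unit $D$-component spins on a set $\Lambda$ of $\mathcal N$ sites of the simple cubic lattice, with

$$\mathcal H=-\mathbf H\cdot\sum_i\mathbf s_i-J\sum_{\langle ij\rangle}\mathbf s_i\cdot\mathbf s_j . \tag{2.1}$$

Only bonds with both ends in $\Lambda$ are included. A bar denotes the average over $\Lambda$. As in Ref. [2], the induced, intrinsic and local intrinsic magnetisations are

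$$m=|\langle\bar{\mathbf s}\rangle|,\qquad M=\langle\bar{\mathbf s}^2\rangle^{1/2},\qquad M_i=\langle\mathbf s_i\cdot\bar{\mathbf s}\rangle/M, \tag{2.2}$$

so that $\overline{M_i}=M$.

Put $\theta=DT/6J$ and $h=H/6J$, and let $\lambda_{ij}=1/6$ for neighbours and $0$ otherwise. The $D=\infty$ model is defined by the equations of Ref. [2]: $\langle\mathbf s_i\cdot\mathbf s_j\rangle=s_{ij}+m_im_j$, where

$$s_{ij}=\theta\mathcal D^{-1}_{ij},\qquad m_i=h\chi_i,\qquad \chi_i=\sum_j\mathcal D^{-1}_{ij},\qquad s_{ii}+m_i^2=1, \tag{2.3}$$

and $\mathcal D_{ij}=v_i\delta_{ij}-\lambda_{ij}$ is positive definite. The last equation says that $v$ is a stationary point of $\sum v_i-\theta\ln\det\mathcal D+h^2\sum\chi_i$. This function is strictly convex, and diverges at infinity and on the boundary of its domain. Hence the solution exists, is unique, and is continuous in $\theta$. The entries of $\mathcal D^{-1}$ are positive, and

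$$M^2=h^2\bar\chi^2+\theta\bar\chi/\mathcal N,\qquad M_i=M\chi_i/\bar\chi . \tag{2.4}$$

Since $m=h\bar\chi$, the first equation is the exact relation between $m$ and $M$ found in Ref. [2].

Let $G_\kappa=(-\Delta+\kappa^2)^{-1}$ be the Green function of the infinite lattice. The bulk magnetisation satisfies

$$m_b^2+6\theta G_{\kappa_b}(0)=1,\qquad \kappa_b^2=6h/m_b, \tag{2.5}$$

and $\theta_c=1/W$, where $W=6G_0(0)$ is the Watson integral.

We now apply the standard ground-state transformation, $L_{ij}=M_i\mathcal D_{ij}M_j/\theta$. Put $\kappa^2=6/\bar\chi$. Because $\sum_j\mathcal D_{ij}M_j=M/\bar\chi$, the matrix $L$ is the Laplacian of a network in which every site is also joined to a grounded vertex $o$. The conductances are

$$c_{kl}=\omega_{kl}M_kM_l/6\theta,\qquad M_o=M, \tag{2.6}$$

with $\omega=1$ on lattice bonds and $\omega=\kappa^2$ on bonds to $o$.

Let $\pi_k=M_k/\mathcal NM$, which is a probability distribution. By Eq. (2.4), $L^{-1}\pi$ is the constant $1-m^2/M^2$. Dividing the constraint in Eq. (2.3) by $M_i^2$ therefore gives

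$$M_i^{-2}=1+R_i,\qquad R_i=\big(\delta_i-\pi,\,L^{-1}(\delta_i-\pi)\big). \tag{2.7}$$

In particular $0<M_i\le1$. The Thomson and Dirichlet principles [10] state that

$$R_i=\min_j\sum_b\frac{j_b^2}{c_b}=\max_f\Big[2(\delta_i-\pi,f)-\sum_bc_b(\nabla_bf)^2\Big], \tag{2.8}$$

where $j$ runs over flows with source $\delta_i-\pi$, and $f_o=0$.

## 3 Boundary effects in the limit $D\to\infty$

In this section $\Lambda=\{1,\dots,N\}^3$ with $N$ large, $0\le h\le1$, and $\theta\le\theta_0$, where $\theta_0W=1-3\epsilon<1$. The constants $c,C>0$ and all error terms depend only on $\theta_0$.

We first show that the $M_i$ are bounded away from zero, even at the corners. Fix an integer $\ell\le N/4$ and put

$$f(z)=\sin\big[\pi\min(z,N+1-z,\ell)/2\ell\big].$$

Let $\mathcal A_1=-\Delta+(\Delta f)/f$ on $\{1,\dots,N\}$, with zero boundary values. Its potential is at least $-(\pi/2\ell)^2$, and

$$(fg,\mathcal A_1fg)=\sum_z f(z)f(z+1)\,[g(z+1)-g(z)]^2 .$$

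For $1\le t\le N^2$, each $z$ lies in an interval of $n=\lceil\sqrt t/2\rceil$ sites on which $f\ge f(z)$. On this interval $g(z)^2\le2n\sum(\nabla g)^2+(2/n)\sum g^2$. It follows that $(\mathcal A_1+1/t)^{-1}(z,z)\le4\sqrt t$. Since $e^{-x}\le1/(1+x)$, we obtain $e^{-t\mathcal A_1}(z,z)\le4/\sqrt t$.

Let $\mathcal A$ be the sum of three copies of $\mathcal A_1$, one for each coordinate. It annihilates $F_k=f(k_1)f(k_2)f(k_3)$, and $\ell^{-3}\le F_k\le1$. For a fixed site $i$ put $U=\int_0^{N^2}e^{-t\mathcal A}\delta_i\,dt$. We use the lower bound on the potential for $t\le\ell$, and $e^{-t\mathcal A}(k,i)\le64t^{-3/2}$ for $t\ge\ell$. This gives

$$U_i\le e^{3\pi^2/4\ell}G_0(0)+128\,\ell^{-1/2}.$$

Choose $\ell$, depending only on $\theta_0$, so that $6\theta U_i\le1-2\epsilon$.

The flow $j_{kl}=(F_lU_k-F_kU_l)/F_i$ on lattice bonds has source $\delta_i-\sigma$, where $\sigma_k=F_ke^{-N^2\mathcal A}(k,i)/F_i\le C/\mathcal N$ is a probability distribution. Moreover,

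$$\sum_{\langle kl\rangle} \frac{j_{kl}^2}{F_kF_l}=\frac{(U,\mathcal AU)}{F_i^2}\le \frac{U_i}{F_i^2}.$$

The Laplacian of the cube has a gap of order $N^{-2}$. Hence there is a second flow $j'$ on lattice bonds, with source $\sigma-\pi$, such that $\sum j'^2\le CN^2\sum(\sigma_k-\pi_k)^2\le C/(NM)$.

Let $\tau=\max_kF_k^2/M_k^2$. Using $j+j'$ in Eq. (2.8) at the maximising site gives

$$\tau\le1+\tau\big[\sqrt{1-2\epsilon}+C(NM)^{-1/2}\big]^2. \tag{3.1}$$

If $M\ge N^{-1/2}$ and $N$ is large, then $\tau\le1/\epsilon$, so all $M_i\ge c_0=\sqrt\epsilon\,\ell^{-3}$. Thus $M$ cannot lie in $[N^{-1/2},c_0)$.

At fixed $N$, any bounded flow gives $R_i\le C_N\theta\max_kM_k^{-2}$, so $M\to1$ as $\theta\to0$. By continuity in $\theta$, we have $M\ge c_0$ for all $\theta\le\theta_0$. Together with Eq. (2.4), this yields

$$c_0\le M_i\le1,\qquad \pi_k\le C/\mathcal N,\qquad 6h\le\kappa^2\le C(h+N^{-3}). \tag{3.2}$$

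Next we replace Eq. (2.7) by two linear inequalities. For fixed $i$, let $V=(-\Delta_\Lambda+\kappa^2)^{-1}(\delta_i-\pi)$ and $V_o=0$, where $\Delta_\Lambda$ is the Laplacian with free boundaries. Define a nonnegative matrix $P$ by

$$(Pf)_i=6\theta\sum_{b=\{k,l\}}\omega_b(\nabla_bV)^2\,\frac{f_k+f_l}2,\qquad f_o=\bar f .$$

Its row sum is $p_i=6\theta(\delta_i-\pi,V)$. Put $w_i=M_i^2$ and $u_i=1/w_i$. By convexity, $M^2\le\bar w$ and $M^{-2}\le\bar u$.

The flow $\omega\nabla V$ in Eq. (2.8) gives $R_i\le(Pu)_i$. The trial function $6\theta V/w_i$ gives $R_i\ge2p_i/w_i-(Pw)_i/w_i^2$, which can be rewritten as $w_i+(w_i-1+p_i)^2\le(1-p_i)^2+(Pw)_i$. Therefore

$$u_i\le1+(Pu)_i,\qquad w_i\le(1-p_i)^2+(Pw)_i . \tag{3.3}$$

To estimate $P$ we use the following standard consequences of the lattice heat-kernel bounds [11], valid for bounded $\kappa,\kappa'\ge0$:

$$G_\kappa(x)\le\frac{Ce^{-c\kappa|x|}}{1+|x|},\qquad |\nabla G_\kappa(x)|\le\frac{C}{(1+|x|)^2},\qquad |G_\kappa-G_{\kappa'}|\le C|\kappa-\kappa'|, \tag{3.4}$$

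and $G_0(x)=1/4\pi|x|+O(|x|^{-3})$.

On functions of zero mean, the resolvent of the cube is a sum over eight mirror images of the resolvent of the torus of side $2N$, with its zero mode removed. For $|x|_\infty\le N$ the latter equals $G_\kappa+\delta G$, where

$$|\delta G|\le C/N,\qquad |\nabla\delta G|+\kappa|\delta G|\le C/N^2 .$$

Indeed, the corresponding heat kernels differ by $O(\min(N^{-3},t^{-3/2}))$, and their gradients by $O(\min(N^{-4},t^{-2}))$. Since $\pi\le C/\mathcal N$, the contribution of $\pi$ to $V$ obeys the same bounds as $\delta G$. Using also $\kappa^2\sum_xG_\kappa(x)^2\le C\kappa$, we find

$$P_{ik}\le\frac{C}{(1+|i-k|)^4}+\frac{C\kappa}{\mathcal N},\qquad 1-p_i=a-\gamma_i+O(1/N). \tag{3.5}$$

Here $a=1-6\theta G_\kappa(0)\ge3\epsilon$, and the image term is

$$\gamma_i=6\theta\sum_{\emptyset\ne S\subset\{1,2,3\}}G_\kappa\Big(\sum_{\alpha\in S}(2z_\alpha-1)e_\alpha\Big),\qquad z_\alpha=\min(i_\alpha,N+1-i_\alpha). \tag{3.6}$$

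Let $d_i=\min_\alpha z_\alpha$ be the depth of site $i$, and put $\psi_i=\ln(2d_i)/d_i^2$. Then $\bar\psi=O(1/N)$, and Eq. (3.4) gives $\gamma_i\le C/d_i$ and $\kappa\gamma_i\le C/d_i^2$. We claim that

$$|(P\gamma)_i-p_i\gamma_i|\le C(\psi_i+1/N),\qquad (P\psi)_i\le p_i\psi_i+C/d_i^2+C/N . \tag{3.7}$$

The term $\kappa/\mathcal N$ in Eq. (3.5) contributes at most $C\kappa(\gamma_i+\bar\gamma)$ to the first expression and $C\bar\psi$ to the second, which is admissible. For the other term, write $d=d_i$ and split the sum over $k$.

For $|i-k|\le d/2$ we have $|\gamma_k-\gamma_i|\le C|i-k|/d^2$ and $|\psi_k-\psi_i|\le C|i-k|\psi_i/d$. Summation gives $C\psi_i$ and $C/d^2$, respectively.

The sites with $|i-k|>d/2$ have total weight at most $C/d$, and those in any one lattice plane parallel to a face have weight at most $C/d^2$. Sites with $d_k\ge d$ thus contribute $C/d^2$ to the first expression. The others lie in six planes for each depth $z<d$, and contribute $Cd^{-2}\sum_{z\le d}1/z\le C\psi_i$. For the second expression, summing over all planes gives $Cd^{-2}\sum_z\ln(2z)/z^2\le C/d^2$. This proves Eq. (3.7).

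Choose a large depth $d_0$ and a large constant $B$, and put $\Psi_i=\psi_i+B/N$. For $d_i\ge d_0$, Eqs. (3.5) and (3.7) give $p_i\le1-2\epsilon$ and $(P\Psi)_i\le(1-\epsilon)\Psi_i$. Now consider

$$y=w-(a-\gamma),\qquad y'=u-(a^{-1}+a^{-2}\gamma).$$

Both are bounded, by Eq. (3.2). By Eqs. (3.3), (3.5), (3.7) and $\gamma_i^2\le C\psi_i$, they satisfy $y\le Py+C\Psi$ and $y'\le Py'+C\Psi$.

Let $t=\max_iy_i/\Psi_i$ and suppose $t>0$. If the maximum is attained at depth less than $d_0$, then $t\le C$ because $y$ is bounded. Otherwise $t\le(1-\epsilon)t+C$. Hence $y\le C\Psi$, and in the same way $y'\le C\Psi$. Since $w=1/u\ge2a-a^2u$, these two bounds combine to give

$$M_i^2=a-\gamma_i+O\big(\ln(2d_i)/d_i^2+1/N\big). \tag{3.8}$$

It remains to average. Expanding the square root in Eq. (3.8) gives $M^2=a-\bar\gamma+O(1/N)$. The terms of Eq. (3.6) with $|S|\ge2$ contribute $O(1/N)$ to $\bar\gamma$.

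Put $N_h=\min(N,h^{-1/2})$. By Eq. (3.2), $\kappa N_h\le C$, and $\kappa N_h\ge\sqrt6$ if $N_h<N$. In the terms with $|S|=1$ we may therefore replace $G_\kappa$ by $G_0$ for $z\le N_h/2$ and drop the larger $z$, at a cost $O(1/N)$. Thus

$$\bar\gamma=\frac{36\theta}{N}\sum_{z\le N_h/2}\frac1{4\pi(2z-1)}+O(1/N)=\frac{9\theta}{2\pi N}\ln N_h+O(1/N). \tag{3.9}$$

Finally we show that $|\kappa-\kappa_b|\le C/N$. For $h\le N^{-2}$ both numbers are $O(1/N)$. For $h>N^{-2}$, Eq. (2.4) gives $M^2-m^2\le\theta/N$, so that

$$m^2+6\theta G_\kappa(0)=1+O(\bar\gamma+1/N),\qquad \kappa^2=6h/m .$$

Both terms on the left increase with $m$. Comparison with Eq. (2.5) gives $|m-m_b|\le C(\bar\gamma+1/N)$, and hence $|\kappa-\kappa_b|\le C\sqrt h\,(1+\ln h^{-1/2})/N\le C/N$.

By Eq. (3.4), $a=m_b^2+O(1/N)$. This proves Eq. (1.1), and shows that Eq. (3.8) holds with $a$ and $\kappa$ replaced by $m_b^2$ and $\kappa_b$. In zero field, at depth $z\le N/2$ below the centre of a face, the profile is

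$$M_i^2=1-\frac{\theta}{\theta_c}-\frac{3\theta}{4\pi z}+O\Big(\frac{\ln 2z}{z^2}+\frac1N\Big). \tag{3.10}$$

The induced magnetisation follows from Eqs. (1.1) and (2.4).

## 4 Spin currents in the bulk XY magnet

We now take $D=2$, $H=0$, $s_x=e^{i\phi_x}$ and $K=J/T$. Brackets without a subscript denote the infinite-volume state obtained with $\phi=0$ on the boundary. We assume $m_b=\langle\cos\phi_0\rangle>0$. Constants may now depend on $T$.

We use the following known facts. This state does not depend on the sequence of domains, is extremal, and has the lattice symmetries and the symmetry $\phi\to-\phi$. It is also the limit $H\downarrow0$ of the periodic states [12–14]. It is reflection positive in the coordinate planes, through or between sites, and in the diagonal planes [15]. By the infrared bound [16], the fields $\sin\phi_x$ and $\cos\phi_x-m_b$ have spectral densities at most $C/k^2$. Extremality excludes an atom at $k=0$. In particular, for $\Lambda=N\Omega\cap\mathbb Z^3$,

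$$\langle|\bar s-m_b|^2\rangle\le C/N . \tag{4.1}$$

For a finitely supported real function $a$ on the bonds, oriented along the axes, define

$$j_b=K\sin\nabla_b\phi,\qquad Y(a)=\sum_ba_bj_b,\qquad Q(a)=K\sum_ba_b^2\cos\nabla_b\phi-Y(a)^2 .$$

The Fourier coefficients $I_n(K)$ of $e^{K\cos\varphi}$ are positive, so phase shifts on the bonds cannot increase the partition function. Expanding this statement to second order gives $\langle Q(a)\rangle\ge0$. Also, $\cos\varphi+a\sin\varphi$ is a shifted cosine of amplitude $\sqrt{1+a^2}\le1+a^2/2$, whence $\langle e^{Y(a)}\rangle\le e^{K|a|^2/2}$. Writing $\|\cdot\|$ for the $L^2$ norm, we obtain

$$\|Y(a)\|^2\le K|a|^2,\qquad \|Q(a)\|\le CK|a|^2,\qquad 0\le\langle Q(a)\rangle\le K|a|^2 . \tag{4.2}$$

Integration by parts gives, for finitely supported $f$, the Ward identities

$$\langle\sin\phi_0\,Y(\nabla f)\rangle=m_bf(0),\qquad \langle Q(\nabla f)\rangle=0 . \tag{4.3}$$

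The form $\langle Q(a)\rangle$ is the second-order response of the free energy, in units of $T$, to a twist $a$. It is translation invariant, with a matrix symbol $0\le\Pi(k)\le K$. We define the stiffness, or helicity modulus [17], by

$$\rho_s=T\lim_{\delta\to0}\ \operatorname*{ess\,sup}_{|k|<\delta}\|\Pi(k)\|\ \le J . \tag{4.4}$$

This upper limit always exists. If it vanished, $1/\rho_s$ would be read as $+\infty$ in our bounds.

For a smooth, compactly supported vector field $A$ on $\mathbb R^3$, put $a^r_b=r^{-2}A_\mu(b/r)$. Here $\mu$ is the direction of the bond, and $b$ also denotes its midpoint. A nonnegative form that vanishes on gradients is unchanged when a gradient is added. The Fourier transform of $a^r$ concentrates at $k=0$ as $r\to\infty$, so

$$\limsup_{r\to\infty}r\langle Q(a^r)\rangle\le\frac{\rho_s}T\inf_{f\in C_c^\infty}\int|A-\nabla f|^2 . \tag{4.5}$$

The rest of this section shows that the current induced by a point source is asymptotically the Coulomb field:

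$$\lim_{r\to\infty}r\langle\sin\phi_0\,Y(a^r)\rangle=m_b\int A\cdot\nabla\Phi,\qquad \Phi(x)=\frac1{4\pi|x|}. \tag{4.6}$$

The Ward identity fixes only the divergence of this field, so we must prove its isotropy. The idea of combining axial and diagonal reflections with a complex rotation angle was used by Qiu [18] for spin correlations. We give a version for the spin–current correlation.

By the infrared bound and Eq. (4.2), the cross spectral density of $\sin\phi$ and $j$ is at most $C/|k|$. Every sequence $r\to\infty$ therefore has a subsequence along which

$$r\langle\sin\phi_0\sin\phi_{rx}\rangle\to\mathcal S(x),\qquad r^2\langle\sin\phi_0\,j_\mu(rx)\rangle\to\mathcal J_\mu(x)$$

as distributions. The limits have cubic symmetry and satisfy $|\hat{\mathcal S}|\le C/k^2$, $|\hat{\mathcal J}|\le C/|k|$ and $-\operatorname{div}\mathcal J=m_b\delta$.

Reflection positivity in the planes $x_3=0$ and $x_3=1/2$ gives the usual transfer-matrix representation. A translation with $x_3\ge1$ acts as $e^{-Ex_3+ip\cdot x}$, with $E\ge0$ and $p=(p_1,p_2)$. Let $\sigma$ and $\tau_\mu$ be the spectral measures of $\sin\phi_0$ and $j_\mu(0)$. Let $\nu_\mu$ be the mixed measure, so that $|\nu_\mu(B)|^2\le\sigma(B)\tau_\mu(B)$ for every Borel set $B$.

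Put $B_\lambda=\{E,|p_1|,|p_2|\le\lambda\}$, and average the two observables over the translations $\{0,\dots,n-1\}^3$. The resulting multiplier has modulus at least $c$ on $B_{1/n}$. The squared norms of the averages are bounded by their squared $L^2$ norms, which are at most $C/n$ and $K/n^3$. Thus, for all $\lambda>0$,

$$\sigma(B_\lambda)\le C\lambda,\qquad \tau_\mu(B_\lambda)\le C\lambda^3,\qquad |\nu_\mu|(B_\lambda)\le C\lambda^2 . \tag{4.7}$$

Dilate $(E,p)$ by $r$ and multiply the three measures by $r$, $r^3$ and $r^2$, respectively. The bounds are preserved, so we may pass to vague limits, for which we keep the same names. The transform of a test function supported in $x_3>0$ decays faster than any power of $E+|p|$, uniformly in $r$. Hence, as distributions on $x_3>0$,

$$\mathcal S(x)=\int e^{-Ex_3+ip\cdot x}d\sigma,\qquad \mathcal J_\mu(x)=\int e^{-Ex_3+ip\cdot x}d\nu_\mu, \tag{4.8}$$

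and $\nu_\mu$ vanishes on every set on which $\sigma$ vanishes.

The diagonal planes restrict the support of $\sigma$. Let $f$ be a smooth radial probability density supported in $|x|<1/4$. The function $F=f*f*\mathcal S$ is continuous and bounded. For $x_3>1/2$ it is given by Eq. (4.8) with $\tilde f^{\,2}d\sigma$ in place of $d\sigma$, where $\tilde f(E,p)=\int f(y)e^{-Ey_3+ip\cdot y}dy$ is real.

Let $e=(e_3\pm e_1)/\sqrt2$, and let $\Theta$ be the reflection in the plane $e^\perp$. By reflection positivity, the kernel $F(y-\Theta y')$ is positive semidefinite on $\{y\cdot e>1/4\}$. For $x\cdot e>1/2$, the function $t\mapsto F(x+te)$ is therefore a matrix element of a self-adjoint contraction semigroup. It extends analytically to $\operatorname{Re}t>0$, with bound $\sup|F|$.

Write $x_3\pm x_1=1+u_\pm$ and $x_2=0$. Then $F$ is analytic in either of $u_\pm$ in the right half-plane when the other is positive. By the cross theorem for separately analytic functions [19], it extends to

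$$|\arg u_+|+|\arg u_-|<\pi/2$$

with the same bound. For $x_3=1+t$ this region contains the disc $|x_1|<t$. A Fourier transform of a positive measure that is analytic in such a disc is given there by its integral. Letting $x_1\to\pm it$, we obtain

$$\int e^{-E(1+t)}\cosh(p_1t)\,\tilde f^{\,2}d\sigma\le\sup|F|\qquad\text{for all }t>0 .$$

Let $t\to\infty$ and then shrink $f$, so that $\tilde f\to1$. This shows that $\sigma$, and hence $\nu_\mu$, is supported in $|p_1|\le E$. The same holds for $p_2$.

Equation (4.7) now gives $\int e^{-\eta E}d|\nu_\mu|\le C\eta^{-2}$ for all $\eta>0$. In particular $\mathcal J$ is smooth for $x_3>0$, and by symmetry everywhere except at the origin.

Let $O_\vartheta$ be the rotation about the second axis, and $x=(0,x_2,R)$ with $R>0$. For $\vartheta=\alpha+i\beta$ with $|\alpha|<\pi/2$, the exponential in Eq. (4.8), evaluated at $O_\vartheta x$, has modulus at most $\exp(-ER\,e^{-|\beta|}\cos\alpha)$. The vector $O_\vartheta^{-1}\mathcal J(O_\vartheta x)$ is thus analytic in this strip, and is $O(e^{3|\beta|})$ for $|\alpha|\le\pi/4$. By cubic symmetry it has period $\pi/2$, so it is entire. Its Fourier series contains only the terms $e^{4in\vartheta}$, and the growth bound excludes every $n\ne0$.

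The same argument applies to all three axes. Away from the origin, $\mathcal J$ is therefore radial and divergence free, and so equals a multiple of $\nabla\Phi$. A term supported at the origin is excluded by $|\hat{\mathcal J}|\le C/|k|$. The Ward identity then gives $\mathcal J=m_b\nabla\Phi$. Since the subsequence was arbitrary, Eq. (4.6) follows.

## 5 Boundary effects in the XY magnet

A particle is obtained from the bulk by cutting bonds. Ginibre's inequality [12] says that this lowers correlations, and we need to know by how much.

Consider the XY model on a finite graph and retain only a subset $\mathcal B$ of its bonds. For an integer vector $\xi$, let $g(\xi)=\langle\cos(\xi\cdot\phi)\rangle_{\mathcal B}$. Following Ref. [12], take two copies with angles $\alpha+\beta$ and $\alpha-\beta$, and expand their joint weight $\exp(2K\sum_b\cos\nabla_b\alpha\cos\nabla_b\beta)$. This gives

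$$g(\xi)g(\eta)=\sum_qW_q\,\psi_q(\xi+\eta)\,\psi_q(\xi-\eta),\qquad \psi_q(\zeta)=\int \cos(\zeta\cdot\alpha)\prod_b(\cos\nabla_b\alpha)^{q_b}\,d\alpha,$$

with weights $W_q\ge0$ that do not depend on $\xi$ and $\eta$. Setting $\eta=0$ gives $g(\zeta)=\sum W_q\psi_q(\zeta)^2\ge0$. The Cauchy–Schwarz inequality then yields

$$g(\xi)g(\eta)\le\sqrt{g(\xi+\eta)\,g(\xi-\eta)} . \tag{5.1}$$

Inequalities of this type go back to Ref. [14]; the version for lattice Gaussians is in Ref. [20].

Now restore the other bonds and expand their weights in Fourier series. For integers $n=(n_b)_{b\notin\mathcal B}$, put $I(n)=\prod I_{n_b}(K)$ and define $\eta_n$ by $\eta_n\cdot\phi=\sum n_b\nabla_b\phi$. Let $a$ be any real function supported outside $\mathcal B$, and put

$$X=\sum_b a_bn_b,\qquad w(n)=1+X+X^2/2>0 .$$

Then $w(n)w(-n)=1+X^4/4\ge1$. Pairing $n$ with $-n$ and using Eq. (5.1), we find

$$\sum_nI(n)w(n)\,g(\xi+\eta_n)\ge\sum_nI(n)\sqrt{g(\xi+\eta_n)g(\xi-\eta_n)}\ge g(\xi)\sum_nI(n)g(\eta_n).$$

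The last sum is the ratio of the partition functions of the full and the cut graph. On the left, each factor $n_b$ acts as $-i\,\partial/\partial(\nabla_b\phi)$ on the weight of bond $b$. This turns $X$ into $iY(a)$ and $X^2$ into $Q(a)$. We arrive at

$$\langle\cos\xi\cdot\phi\rangle_{\mathcal B}\le\langle\cos\xi\cdot\phi\rangle-\langle Y(a)\sin\xi\cdot\phi\rangle+\tfrac12\langle Q(a)\cos\xi\cdot\phi\rangle . \tag{5.2}$$

The right-hand side refers only to the uncut system. Fixed boundary spins can be merged into a single vertex, so we may pass to the limit and use the bulk state of Sec. 4.

To choose $a$, let $A$ be supported in $\{x_3>1\}$ and consider

$$\Delta(r)=\langle Y(a^r)\sin\phi_0\rangle-\tfrac12\langle Q(a^r)\cos\phi_0\rangle .$$

The variable $rQ(a^r)$ is bounded in $L^2$ and depends only on spins at distance at least $r-1$ from the origin. Since the state is extremal, the conditional expectation of $\cos\phi_0$ given those spins tends to $m_b$ in $L^2$. Equations (4.5) and (4.6) therefore give, for any $\varrho>\rho_s/T$,

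$$\liminf_{r\to\infty}r\Delta(r)\ge m_b\Big[\int A\cdot\nabla\Phi-\frac\varrho2\inf_f\int|A-\nabla f|^2\Big]. \tag{5.3}$$

The bracket is continuous in $A$ in $L^2(\{x_3>1\})$. Take $A=2\nabla\Phi/\varrho$ for $x_3>1$ and zero elsewhere. Let $f$ approximate, in Dirichlet norm, the function equal to $\Phi/\varrho$ for $x_3>1$ and even under reflection in $x_3=1$. Since $\int_{x_3>1}|\nabla\Phi|^2=1/16\pi$, the bracket is at least

$$\frac1{8\pi\varrho}-\frac1{16\pi\varrho}=\frac1{16\pi\varrho}.$$

Consequently, for every $\alpha$ with $0<\alpha<T/16\pi\rho_s$, there are a smooth $A$ with compact support in $\{x_3>1\}$ and a number $r_0$ such that

$$\Delta(r)\ge\alpha m_b/r\qquad\text{for } r\ge r_0 . \tag{5.4}$$

The same $r_0$ can be used for all rotated copies of $A$. These form a compact family of test fields, on which the limits above are uniform.

Consider first a semi-infinite magnet with a free surface and $\phi=0$ at infinity. Apply Eq. (5.2) to a spin in the $z$th layer, with $r=z$ and the support of $A$ beyond the surface. Its magnetisation satisfies $m(z)\le m_b-\Delta(z)$, so

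$$\liminf_{z\to\infty}z\Big(1-\frac{m(z)}{m_b}\Big)\ge\frac{T}{16\pi\rho_s}. \tag{5.5}$$

Now let $\Lambda=N\Omega\cap\mathbb Z^3$, and let $d_x$ be the distance from $x$ to the boundary of $N\Omega$. By convexity, $N\Omega$ lies on one side of a plane at distance $d_x$ from $x$. For $d_x\ge r_0$, let $a^x$ be the field $a^r$ with $r=d_x$, centred at $x$ and with $A$ rotated so that its support lies beyond that plane. For $d_x<r_0$, put $a^x=0$. No $a^x$ is supported on a bond of the particle, and $|a^x|^2\le C/d_x$.

The inner parallel surfaces of $\Omega$ have areas at most $|\partial\Omega|$, tending to $|\partial\Omega|$ at small depth. Hence

$$\overline{|a^x|}=O(N^{-1/2}),\qquad \overline{d_x^{-1}\mathbf 1_{\{d_x\ge r_0\}}}=\Big(\frac{|\partial\Omega|}{|\Omega|}+o(1)\Big)\frac{\ln N}N . \tag{5.6}$$

Apply Eq. (5.2) with $\xi=\delta_x-\delta_y$ and $a=a^x-a^y$, and average over $x$ and $y$. The left side becomes $M^2$. By Eq. (4.2), the cross terms of $Q(a^x-a^y)$ contribute at most $2K\big(\overline{|a^x|}\big)^2=O(1/N)$. Thus

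$$M^2\le\langle|\bar s|^2\rangle-2\operatorname{Im}\overline{\langle s_x\bar s^{\,*}Y(a^x)\rangle}+\operatorname{Re}\overline{\langle s_x\bar s^{\,*}Q(a^x)\rangle}+O(1/N).$$

By Eqs. (4.1), (4.2) and (5.6), replacing $\bar s$ by $m_b$ in all three terms costs $O(1/N)$. What remains is $m_b^2$ minus $2m_b$ times the average of $\Delta(d_x)$ over the particle, with sites at $d_x<r_0$ counted as zero. Equations (5.4) and (5.6) give

$$M^2\le m_b^2\Big[1-\big(2\alpha+o(1)\big)\frac{|\partial\Omega|}{|\Omega|}\frac{\ln N}N\Big]. \tag{5.7}$$

Since $1-M/m_b\ge\frac12(1-M^2/m_b^2)$ and $\alpha<T/16\pi\rho_s$ was arbitrary, this proves Eq. (1.2).

## 6 Conclusion

We have shown that the dominance of boundary effects over finite-size effects, found in Ref. [2] by a low-temperature expansion and numerically, holds for large particles throughout the ordered phase. For $D=\infty$, Eqs. (1.1) and (3.8) give the magnetisation and its profile, including the crossover at $h\sim N^{-2}$. The coefficient of the logarithm in $M^2$ is exactly linear in temperature up to the Curie point.

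For $D=2$, Eqs. (1.2) and (5.5) establish the effect in a model with finitely many spin components. Because $\rho_s\le J$, the relative reduction is asymptotically at least as large as linear spin-wave theory predicts. Equation (5.5) also shows that the magnetisation missing per unit area of a free surface is infinite.

For a cube in zero field, both results agree with the hydrodynamic expression

$$1-\frac M{m_b}\simeq\frac{3(D-1)T}{8\pi\rho_s}\,\frac{\ln N}N ,$$

in which $\rho_s=Jm_b^2$ for $D=\infty$. We have proved it as an asymptotic equality for $D=\infty$, but only as a lower bound for $D=2$. The opposite bound for $D=2$ remains open. So does the Heisenberg case, for which we have no analogue of Eq. (5.1). Our estimates are not uniform as $T\to T_c$ and do not determine the edge and corner critical indices.
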